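\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\KM}{\mathsf{M}}
\newcommand{\KU}{\mathsf{U}}

\title[Optimal boundary regularity]{Optimal boundary regularity for fully nonlinear degenerate/singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find optimal boundary exponents for viscosity solutions of
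$$u_t-x_n^\gamma F(D^2u,x,t)=f$$
in the full range $\gamma<2$, without convexity of $F$. In particular, if $0<\gamma<1$ and $f$ is bounded, then solutions are $C^{1,1-\gamma}$ at the boundary for every uniformly elliptic $F$ with continuous coefficients. This fails in the associated solutions class. We compute the exact exponent of that class in one space dimension, and the same number governs operators that are measurable in $(x_n,t)$ in any dimension. For the homogeneous equation, boundary $C^{2,1-\gamma}$-regularity holds when $F$ is $C^1$, but can fail when $F$ is concave.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior on $\{x_n=0\}$ of viscosity solutions of
\begin{equation}\label{eq:model}
u_t-x_n^\gamma F(D^2u,x,t)=f,
\end{equation}
where $\gamma<2$ and $F$ is uniformly elliptic with constants $\lambda\le\Lambda$. The equation models porous medium type equations $v_t=v^\gamma F(D^2v)$ near a boundary where $v$ is comparable to the distance; see \cite{JRX,LY}.

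For $\gamma<1$ and bounded $f$, Lee and Yun \cite[Theorem 1.1]{LY} proved that functions in the solutions class of \eqref{eq:model} are $C^{1,\alpha}$ at the boundary. Here $\alpha\le1-\gamma$ and $\alpha<\overline\alpha$, where $\overline\alpha$ is a small constant produced by the Harnack inequality. They obtained $C^{2,\alpha}$-estimates, again for $\alpha<\overline\alpha$, when $F$ is convex or concave. They also showed that for $0<\gamma<1$ one cannot go beyond $C^{1,1-\gamma}$, or beyond $C^{2,1-\gamma}$ when $f=0$. Yun \cite{Yun} reached both thresholds for the Laplacian. For linear equations there are also Schauder estimates \cite{KLY}, Sobolev estimates for $0<\gamma<2$ \cite{DPT}, and boundary gradient estimates in the setting of very fast diffusion \cite{JTXZ}. For $\gamma=0$, boundary $C^{2,\alpha}$-estimates with small $\alpha$ are known without convexity \cite{ABV,Kry,SS}. We ask whether the two thresholds are attained for fully nonlinear equations, and what replaces them when they are not.

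Throughout, we put
$$\sigma=2-\gamma,\quad \rho=\max\{|x|,|t|^{1/\sigma}\},\quad Q_r^+=B_r^+\times(-r^\sigma,0],\quad T_r=\overline{Q_r^+}\cap\{x_n=0\}.$$
We fix any $\eps\in(0,\min\{1,\sigma\})$ and measure the forcing term by the weight
$$W_\kappa=x_n^{\eps-\sigma}\rho^{\kappa-\eps}.$$
Since $x_n\le\rho$, we have
\begin{equation}\label{eq:W}
W_\kappa\ge\max\{\rho^{\kappa-\sigma},\ x_n^{\kappa-\sigma},\ x_n^\gamma\rho^{\kappa-2}\}\qquad\text{for }\kappa\ge1.
\end{equation}
In particular, $W_{1+\alpha}\ge1$ in $Q_1^+$ if $\alpha\le1-\gamma$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\gamma,\alpha,\eps$. In the first order results we assume that $u\in C(\overline{Q_1^+})$ and that, for some affine function $\ell(x')$,
\begin{equation}\label{eq:H}
\|u\|_{L^\infty(Q_1^+)}+\|\ell\|\le N,\qquad |u-\ell|\le N\rho^{1+\alpha}\ \text{ on }T_1.
\end{equation}
The conclusion is that, for a universal $C$ and some $|a|\le CN$,
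\begin{equation}\label{eq:E}
|u-\ell-ax_n|\le CN\rho^{1+\alpha}\quad\text{in }Q_1^+.
\end{equation}

Our first theorem removes $\overline\alpha$ for solutions of an equation.

\begin{theorem}[Optimal boundary $C^{1,\alpha}$-estimate]\label{thm:eq}
Let $\gamma<2$ and $0<\alpha<\min\{1,2-\gamma\}$. There is a universal $\delta>0$ with the following property. Let $F$ and $F_0$ be uniformly elliptic, with $F_0(0)=0$ and
\begin{equation}\label{eq:osc}
|F(M,x,t)-F_0(M)|\le\delta\|M\|+N .
\end{equation}
If $u$ solves \eqref{eq:model} in $Q_1^+$ with $|f|\le NW_{1+\alpha}$, and \eqref{eq:H} holds, then \eqref{eq:E} holds.

In particular, if $0<\gamma<1$ and $|f|\le N$, one can take $\alpha=1-\gamma$.
\end{theorem}

Condition \eqref{eq:osc} holds, after rescaling a smaller cylinder, whenever $F(0,0,0)$ is bounded and $|F(M,x,t)-F(M,0,0)|\le\beta(x,t)\|M\|+N$ with $\beta\to0$ at the origin.

\begin{remark}\label{rmk:sharp}
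The ranges are optimal even for the Laplacian. The function $x_n^{2-\gamma}$ excludes $\alpha>1-\gamma$ for bounded $f$ and $0<\gamma<1$. The function $x_1x_n\log|x|$ excludes $\alpha=1$ when $n\ge2$. The function
\begin{equation}\label{eq:log}
u=\Big(tx_n+\frac{x_n^{3-\gamma}}{(3-\gamma)(2-\gamma)}\Big)\log(x_n^{2-\gamma}-t)
\end{equation}
satisfies $|u_t-x_n^\gamma\Delta u|\le Cx_n$, and excludes $\alpha=2-\gamma$. Finally, for $\gamma=2$ the functions $x_n^\theta e^{-\theta(1-\theta)t}$ are solutions for all $\theta\in(0,1)$, so there is no uniform H\"older estimate.
\end{remark}

When interior estimates are available, the regularity holds up to the boundary.

\begin{corollary}[$C^{1,1-\gamma}$-regularity up to the boundary]\label{cor:global}
Let $0<\gamma<1$, and let $F=F(M)$ be uniformly elliptic and convex or concave, with $F(0)=0$. If $u\in C(\overline{Q_1^+})$ solves \eqref{eq:model} and $u=0$ on $T_1$, then in $Q_{1/2}^+$
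$$|Du(x,t)-Du(y,s)|\le C(\|u\|_{L^\infty}+\|f\|_{L^\infty})\big(|x-y|+|t-s|^{1/\sigma}\big)^{1-\gamma}.$$
\end{corollary}

We turn to the solutions class $S^*(h)$. It consists of the continuous functions that satisfy
$$u_t-x_n^\gamma\cM^+(D^2u)\le h,\qquad u_t-x_n^\gamma\cM^-(D^2u)\ge-h$$
in the viscosity sense, where $\cM^\pm$ are the Pucci operators. Let $\cA_\kappa$ be the set of $v\in S^*(0)$ in $\R^n_+\times(-\infty,0]$ that vanish continuously on $\{x_n=0\}$ and satisfy $\sup_{Q_R^+}|v|=O(R^\kappa)$ as $R\to\infty$. Define
$$\alpha_n=\sup\{\alpha>0:\ \cA_{1+\alpha}=\R x_n\}.$$

\begin{theorem}[Solutions class]\label{thm:class}
Let $\gamma<2$. Then $\alpha_n>0$, and for $0\le\gamma\le1$ it has a positive lower bound independent of $\gamma$. If $0<\alpha<\alpha_n$, then \eqref{eq:E} holds for all $u\in S^*(NW_{1+\alpha})$ satisfying \eqref{eq:H}. For $\alpha>\alpha_n$ this is false, even in $S^*(0)$ with zero boundary values.
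\end{theorem}

Thus $C^{1,1-\gamma}$-regularity holds in the whole class when $\gamma<1$ is close to $1$. Our second main theorem computes $\alpha_1$. Let $\KM$ and $\KU$ be the confluent hypergeometric functions of Kummer and Tricomi, and let $b=1+1/\sigma$. For $0<\nu\le1$, the functions $\KM(-\nu,b,\cdot)$ and $\KU(-\nu,b,\cdot)$ have exactly one positive zero each. We denote these zeros by $z_\KM(\nu)$ and $z_\KU(\nu)$.

\begin{theorem}[The exact exponent]\label{thm:exact}
Let $\gamma<2$. Then
\begin{equation}\label{eq:nu}
\alpha_1=(2-\gamma)\nu,\quad\text{where $\nu\in(0,1]$ is the unique solution of}\quad\frac{z_\KM(\nu)}{z_\KU(\nu)}=\frac\Lambda\lambda .
\end{equation}
In particular, $\alpha_1\to0$ as $\Lambda/\lambda\to\infty$. Moreover, the following hold in every dimension.
\begin{enumerate}
\item Let $F(M,x_n,t)$ be uniformly elliptic and measurable in $(x_n,t)$, with $F(0,x_n,t)=0$, and let $0<\alpha<\min\{1,\alpha_1\}$. If $u\in W^{2,1}_{n+1,\mathrm{loc}}$ solves \eqref{eq:model} a.e.\ with $|f|\le NW_{1+\alpha}$, and \eqref{eq:H} holds, then \eqref{eq:E} holds.
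\item There are a measurable $\sfa(x_n,t)\in[\lambda,\Lambda]$ and $u,\tilde u\in C(\overline{Q_1^+})\cap W^{2,1}_{\infty,\mathrm{loc}}$, vanishing on $T_1$, such that
\begin{align*}
u_t-x_n^\gamma\sfa\Delta u&=0, & u(x,0)&=x_n^{1+\alpha_1},\\
|\tilde u_t-x_n^\gamma\sfa\Delta\tilde u|&\le Cx_n\rho^{\alpha_1-\sigma}, & \tilde u(x,0)&=x_n^{1+\alpha_1}\log x_n .
\end{align*}
\end{enumerate}
\end{theorem}

Hence $\alpha_n\le\alpha_1$, and for $n=1$ the estimate of Theorem \ref{thm:class} holds if and only if $\alpha<\alpha_1$. For each $\gamma<1$ and each $n$, the statement of \cite[Theorem 1.1]{LY} with $\alpha=1-\gamma$ is false once $\Lambda/\lambda$ is large. We do not obtain a formula for $\alpha_n$ when $n\ge2$.

For the second order results, define $\alpha_e$ in the same way as $\alpha_n$, but using only functions independent of $t$. This is Krylov's elliptic boundary exponent. It does not depend on $\gamma$, and $\alpha_e\ge\alpha_n$.

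\begin{theorem}[Boundary $C^{2,\alpha}$-estimate]\label{thm:c2}
Let $\gamma<1$ and $0<\alpha<\min\{1,1-\gamma\}$. Let $F$ be uniformly elliptic, put $F_0=F(\cdot,0,0)$, and assume
$$|F_0(0)|\le N,\qquad|F(M,x,t)-F_0(M)|\le\rho^\alpha(B\|M\|+N).$$
Suppose that either \textnormal{(a)} $\alpha<\alpha_e$, or \textnormal{(b)} $F_0\in C^1$. Let $u\in C(\overline{Q_1^+})$ solve \eqref{eq:model} with $|f|\le NW_{2+\alpha}$. Assume that $\|u\|_{L^\infty}+\|q\|\le N$ and $|u-q|\le N\rho^{2+\alpha}$ on $T_1$, for a polynomial $q(x')$ of degree at most two. Then there is a polynomial $P(x)$ of degree at most two such that $P(x',0)=q$, $F_0(D^2P)=0$, $\|P\|\le CN$, and
$$|u-P|\le CN\rho^{2+\alpha}\quad\text{in }Q_1^+.$$
The constant $C$ depends on universal quantities and $B$, and in case \textnormal{(b)} also on $F_0$ and $N$.
\end{theorem}

The function \eqref{eq:log} shows that $\alpha=1-\gamma$ has to be excluded for general data. (This applies to \cite[Theorem 1.5]{LY} as well, since $x_n^{-\gamma}f$ can be absorbed into $F$.) Our last theorem treats this endpoint for the homogeneous equation.

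\begin{theorem}[The endpoint]\label{thm:end}
Let $0<\gamma<2$.
\begin{enumerate}
\item Let $F=F(M)$ be uniformly elliptic with $F(0)=0$. If $\gamma<1$, assume that $1-\gamma<\alpha_e$ or that $F\in C^1$. If $u\in C(\overline{Q_1^+})$ solves $u_t=x_n^\gamma F(D^2u)$, $|u|\le1$, and $u=0$ on $T_1$, then
$$|u-P|\le C\rho^{3-\gamma}\quad\text{in }Q_1^+$$
for a polynomial $P(x)$ of degree at most two. The constant $C$ is universal, except that it depends on $F$ when $F\in C^1$ is used.
\item Let $n\ge2$ and $\Lambda>\lambda$. There are a concave $F$, the minimum of two linear operators with ellipticity constants $\lambda,\Lambda$, and a nonzero $C^2$ solution of $F(D^2u)=0$ in $\R^n_+$ that vanishes on $\{x_n=0\}$ and is homogeneous of degree
$$d=1+\frac{\pi}{2\arctan\sqrt{\Lambda/\lambda}}\in(2,3).$$
\end{enumerate}
\end{theorem}

Since $d\to2$ as $\Lambda/\lambda\to\infty$, concavity does not give boundary $C^{2,1-\gamma}$-regularity for any $\gamma\in(0,1)$. By contrast, two-operator Bellman equations in the plane are $C^{2,1}$ in the interior \cite{CDS}. Interior examples with non-Lipschitz Hessian, using more operators or more variables, are due to Fern\'andez-Real \cite{FR}.

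The estimates come from Liouville theorems, through a blow-up argument of the type used in \cite{RS}. Differentiating in $x'$ and $t$, and treating time slices as elliptic problems, are ideas used in \cite{LY,Yun}. The formula \eqref{eq:nu} needs a different idea. In one dimension $u_{xx}$ solves the adjoint equation, so its size is controlled by a positive self-similar solution of $\psi_s=x^\gamma\cM^+(\psi_{xx})$. Thus $\alpha_1$ is an anomalous exponent of the kind studied in \cite{AT,KPV}.

Section \ref{sec:pre} collects preliminary facts. Section \ref{sec:c1} proves the gradient estimates, Section \ref{sec:1d} computes $\alpha_1$, and Section \ref{sec:c2} proves the second order results.

\section{Preliminaries}\label{sec:pre}

\subsection{Viscosity Solutions}
We write $\cM^+(M)$ and $\cM^-(M)$ for the supremum and infimum of $\operatorname{tr}(AM)$ over $\lambda I\le A\le\Lambda I$. An operator is \emph{uniformly elliptic} if
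$$\cM^-(M-M')\le F(M,x,t)-F(M',x,t)\le\cM^+(M-M').$$
Except in Theorem \ref{thm:exact}, $F$ and $f$ are continuous in $\{x_n>0\}$ and equations hold in the viscosity sense. It is enough to impose them for $t<0$, since all estimates extend to $t=0$ by continuity. A solution of \eqref{eq:model} lies in $S^*(h)$ for every continuous $h\ge|f|+x_n^\gamma|F(0,x,t)|$. The class $S^*(0)$ is invariant under $u\mapsto cu(rx,r^\sigma t)$, under translations in $x'$ and $t$, and under adding affine functions of $x$.

\subsection{Known Regularity Results}
On compact subsets of $\{x_n>0\}$ our equations are uniformly parabolic. We use the stability of viscosity inequalities under locally uniform limits, comparison with classical barriers, and the following results.
\begin{enumerate}[label=(K\arabic*)]
\item Functions in $S^*(h)$ satisfy interior H\"older estimates, and nonnegative functions in $S^*(0)$ satisfy the interior Harnack inequality \cite[Theorems 4.18 and 4.19]{Wa}.
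\item The maximum principle holds for $W^{2,1}_{n+1}$ solutions of linear uniformly parabolic inequalities with measurable coefficients. A $W^{2,1}_{n+1,\mathrm{loc}}$ function that satisfies a Pucci inequality a.e., with continuous right-hand side, satisfies it in the viscosity sense \cite{CKS,Tso}.
\item Consider a uniformly parabolic equation $u_t=c(x)F(D^2u)+f$, with $F$ convex or concave, $c$ Lipschitz and $f$ bounded. For every $\beta<1$, $Du$ satisfies interior H\"older estimates with exponent $\beta$ in $x$ and $\beta/2$ in $t$ \cite{Wb}. This is used only for Corollary \ref{cor:global}.
\end{enumerate}

\subsection{Differences of Solutions}
The next lemma follows the method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:diff}
Let $G(M)$ be uniformly elliptic with $G(0)=0$. Let $u$ be a continuous subsolution and $v$ a continuous supersolution of $w_t=x_n^\gamma G(D^2w)$ in an open subset of $\{x_n>0\}$. Then $u-v$ is a subsolution of $w_t=x_n^\gamma\cM^+(D^2w)$. If both are solutions, then $u-v\in S^*(0)$.
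\end{lemma}

\begin{proof}
Let $u-v-\varphi$ have a strict local maximum, with $\varphi$ smooth. As $\eta\to0$, the function
$$u(x,t)-\varphi(x,t)-v(y,t)-|x-y|^2/(2\eta)$$
has local maxima $(x,y,t)$ converging to that point, and $|x-y|^2/\eta\to0$. By \cite[Theorem 8.3]{CIL} there are $p\in\R$ and matrices $X\le Y$ such that
$$p+\varphi_t\le x_n^\gamma G(X+D^2\varphi),\qquad p\ge y_n^\gamma G(Y),\qquad X\xi\cdot\xi-Y\zeta\cdot\zeta\le\tfrac3\eta|\xi-\zeta|^2 .$$
Put $T=\operatorname{tr}(Y-X)\ge0$. Take a unit vector $\zeta$ and $\xi=(1\pm d)\zeta$ with $0\le d\le1$. Since $X\ge Y-TI$, we get $d\|Y\|\le4T+3d^2/\eta$. With $d=L|x-y|$, this gives
$$\varphi_t-x_n^\gamma\cM^+(D^2\varphi)\le-cT+C|x-y|\|Y\|\le\Big(\frac{4C}L-c\Big)T+3CL\frac{|x-y|^2}\eta .$$
Choose $L=4C/c$ and let $\eta\to0$. For the last assertion, exchange $u$ and $v$.
\end{proof}

\section{Boundary H\"older Gradient Estimates}\label{sec:c1}

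\subsection{Lipschitz Estimate and Hopf Principle}
The scheme of this subsection is that of \cite{Kry,LY,SS}. We give barriers that work for all $\gamma<2$.

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
Let $u\in C(\overline{Q_1^+})\cap S^*(Ax_n^{\eps-\sigma})$ with $|u|\le1$. Then
$$|u|\le\sup_{T_1}|u|+C(x_n+Ax_n^\eps)\quad\text{in }Q_{1/2}^+ .$$
\end{lemma}

\begin{proof}
Let $\Theta(\xi)=c\int_0^\xi\exp(-z^\sigma/(\lambda\sigma^2))\,dz$, normalized by $\Theta(\infty)=1$. The function $\Theta(x_n(t+1)^{-1/\sigma})$ is concave in $x_n$ and solves $w_t=\lambda x_n^\gamma w_{nn}$. For $|x_0'|\le1/2$, put
$$\varphi=\sup_{T_1}|u|+\Theta\big(x_n(t+1)^{-1/\sigma}\big)+16|x'-x_0'|^2+\frac{16n\Lambda}\lambda(2x_n-x_n^2)+\frac{Ax_n^\eps}{\lambda\eps(1-\eps)} .$$
Its Hessian is diagonal, and $\varphi_t-x_n^\gamma\cM^+(D^2\varphi)\ge Ax_n^{\eps-\sigma}$.

On $|x|=1$ we have $|x'-x_0'|\ge1/4$ or $x_n\ge1/4$, so $\varphi\ge1$ there. As $t\downarrow-1$ with $x_n>0$, the second term tends to $1$. Hence $\limsup(|u|-\varphi)\le0$ at every point of the parabolic boundary, and so $|u|\le\varphi$. Evaluate this at $x'=x_0'$.
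\end{proof}

\begin{lemma}[Hopf principle]\label{lem:hopf}
Let $u\in C(\overline{Q_1^+})\cap S^*(0)$ be nonnegative, and let $t_*=-(1+2^{-\sigma})/2$. Then $u\ge c\,u(e_n/2,t_*)\,x_n$ in $Q_{1/4}^+$.
\end{lemma}

\begin{proof}
Let $\mu=\frac12\min\{1,\sigma\}$ and $s_0=2^{-\sigma}-4^{-\sigma}$. Fix $(x_0',0,t_0)\in T_{1/4}$. On the cylinder $\{|x'-x_0'|<1/4,\ 0<x_n<\delta,\ t_0-s_0<t\le t_0\}$, consider
$$\varphi=x_n+\delta^{-\mu}x_n^{1+\mu}-\frac{2x_n(t_0-t)}{s_0}-32\delta|x'-x_0'|^2 .$$
For a small universal $\delta<1/4$,
$$\varphi_t-x_n^\gamma\cM^-(D^2\varphi)=x_n^{\gamma+\mu-1}\Big(\frac{2x_n^{\sigma-\mu}}{s_0}+64(n-1)\Lambda\delta x_n^{1-\mu}-\lambda\mu(1+\mu)\delta^{-\mu}\Big)\le0 .$$
Moreover, $\varphi\le2\delta$ on $x_n=\delta$, and $\varphi\le0$ on the rest of the parabolic boundary. By (K1),
$$u\ge m:=c\,u(e_n/2,t_*)\quad\text{on }\{|x'|\le\tfrac12,\ \delta\le x_n\le\tfrac14,\ -2^{-\sigma}\le t\le0\}.$$
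Thus $u\ge m\varphi/(2\delta)$ in the cylinder. At $x'=x_0'$ and $t=t_0$ we have $\varphi\ge x_n$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:kry}
There are $\alpha_0,\theta\in(0,1)$ such that every $u\in C(\overline{Q_1^+})\cap S^*(0)$ with $|u|\le1$ and $u=0$ on $T_1$ satisfies
$$|u-ax_n|\le C\rho^{\alpha_0}x_n,\qquad|u(X)-u(Y)|\le C|X-Y|^\theta\qquad\text{in }Q_{1/2}^+,$$
for some $|a|\le C$. For $0\le\gamma\le1$, $\alpha_0$ can be taken independent of $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lip}, $u/x_n$ is bounded in $Q_{1/2}^+$. Suppose that $a_-x_n\le u\le a_+x_n$ in $Q_r^+$. One of $u-a_-x_n$ and $a_+x_n-u$ is at least $(a_+-a_-)r/4$ at $(re_n/2,r^\sigma t_*)$. By Lemma \ref{lem:hopf}, the oscillation of $u/x_n$ in $Q_{r/4}^+$ is at most $(1-c)(a_+-a_-)$. Iteration gives the first estimate. All constants involved are uniform for $0\le\gamma\le1$.

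For the second estimate, let $X$ be the later of the two points, let $d$ be its height, and put $m=\max\{1,\sigma\}$. If $|X-Y|\le cd^m$, then (K1) at scale $d$ gives
$$|u(X)-u(Y)|\le Cd\,(|X-Y|/d^m)^\theta$$
for a small $\theta$, which we take at most $1/m$. Otherwise both heights are at most $C|X-Y|^{1/m}$, and we use $|u|\le Cx_n$.
\end{proof}

By translation and scaling, the Lipschitz and H\"older estimates hold between any two concentric cylinders. Applying Lemmas \ref{lem:lip} and \ref{lem:kry} in $Q_R^+$ and letting $R\to\infty$, we obtain
\begin{equation}\label{eq:liou0}
\cA_\kappa=\{0\}\ \text{ for }\kappa<1,\qquad\alpha_n\ge\alpha_0 .
\end{equation}

\subsection{Liouville Theorems}
Let $e$ be one of $e_1,\dots,e_{n-1}$ or the time direction, and put $\Delta_hu=u-u(\cdot-he)$ for $h>0$. The next lemma adapts \cite[Section 5.3]{CC}.

\begin{lemma}\label{lem:der}
Let $u$ be as in Lemma \ref{lem:kry}, and suppose that $\Delta_hu\in S^*(0)$ for all $h$, wherever it is defined. Then $\partial_eu$ is continuous on $\overline{Q_{1/2}^+}$, vanishes on $T_{1/2}$, lies in $S^*(0)$, and satisfies $|\partial_eu|\le C$.
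\end{lemma}

\begin{proof}
Decrease $\theta$ so that $1/\theta$ is not an integer. Suppose that $|\Delta_hu|\le Ch^\beta$ in some cylinder for all small $h$. This is true for $\beta=\theta$. The H\"older estimate for $\Delta_hu$ gives, in a slightly smaller cylinder,
$$|2\Delta_hu-\Delta_{2h}u|=|\Delta_h\Delta_hu|\le Ch^{\beta+\theta}.$$
Dyadic summation yields $|\Delta_hu|\le Ch^{\min\{\beta+\theta,1\}}$. After finitely many steps we reach $\beta=1$. The quotients $\Delta_hu/h$ are then bounded in $C^\theta(\overline{Q_{1/2}^+})$. So they converge uniformly to $\partial_eu$, and stability applies.
\end{proof}

By scaling, if $v\in\cA_\kappa$ has its differences in $S^*(0)$, then
\begin{equation}\label{eq:der}
\partial_iv\in\cA_{\kappa-1}\ \ (e=e_i,\ i<n),\qquad\partial_tv\in\cA_{\kappa-\sigma}\ \ (e\text{ the time direction}).
\end{equation}

\begin{lemma}\label{lem:liou}
Let $0<\alpha<1$, and let $G$ be uniformly elliptic with $G(0)=0$.
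\begin{enumerate}
\item If $\alpha<\sigma$ and $v\in\cA_{1+\alpha}$ solves $v_t=x_n^\gamma G(D^2v)$, then $v\in\R x_n$.
\item If $\alpha<\alpha_1$ and all tangential differences of $v\in\cA_{1+\alpha}$ lie in $S^*(0)$, then $v\in\R x_n$.
\item Let $\alpha<1-\gamma$, and suppose that $\alpha<\alpha_e$ or that $G$ is linear. If $v\in\cA_{2+\alpha}$ solves $v_t=x_n^\gamma G(D^2v)$, then $v$ is a polynomial in $x$ of degree at most two, and $G(D^2v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:diff}, \eqref{eq:der} and \eqref{eq:liou0} give $\partial_iv=\partial_tv=0$ for $i<n$. A function of $x_n$ alone in $S^*(0)$ is both convex and concave, hence linear.

(ii) In the same way, $v$ does not depend on $x'$. So it belongs to $\cA_{1+\alpha}$ in dimension one, and the definition of $\alpha_1$ applies.

(iii) Since $2+\alpha-\sigma<1$, we have $v_t=0$, so $G(D^2v)=0$. If $G$ is linear, a linear change of variables makes $v$ harmonic in a half-space. Odd reflection and the classical Liouville theorem then give the claim. If $\alpha<\alpha_e$, then each $\partial_iv\in\cA_{1+\alpha}$, $i<n$, is a multiple $b_ix_n$ of $x_n$. Thus $v=\sum_{i<n}b_ix_ix_n+\phi(x_n)$. The equation says that $\phi''$ equals, in the viscosity sense, the unique zero of a strictly increasing function. Hence $\phi$ is quadratic.
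\end{proof}

\subsection{Boundary $C^{1,\alpha}$-estimates}
Let $m\in\{1,2\}$ and $\kappa>m$. Let $\cP$ be a closed set of polynomials in $x$ of degree at most $m$ that vanish on $\{x_n=0\}$, with $0\in\cP$. For $u\in C(\overline{Q_1^+})$ with $|u|\le1$, put
$$E(r)=\min_{P\in\cP}\|u-P\|_{L^\infty(Q_r^+)},$$
and let $P_r$ be a minimizer.

\begin{lemma}\label{lem:blow}
\begin{enumerate}
\item Suppose that $K\ge1$ and $E(r)\le Kr^\kappa$ for all $r\le1$. Then $\|P_r\|\le CK$, and $P_r$ converges to some $P\in\cP$ with $|u-P|\le CK\rho^\kappa$.
\item Let $(u_k,\cP_k)$ be a sequence with $\sup_rr^{-\kappa}E_k(r)>k$. Then there are $r_k\to0$, $K_k\ge k$, and minimizers $P_k$ at radius $r_k$, such that $\|P_k\|\le CK_k$ and $K_kr_k^\kappa\le2E_k(r_k)$, and such that
$$v_k(x,t)=\frac{(u_k-P_k)(r_kx,r_k^\sigma t)}{K_kr_k^\kappa}$$
satisfies $|v_k|\le CR^\kappa$ in $Q_R^+$ for $1\le R\le1/r_k$.
\item In \textnormal{(ii)}, assume also that $|u_k|\le\rho^\kappa$ on $T_1$, and that $v_k\in S^*(h_k)$ with $x_n^{\sigma-\eps}h_k\to0$ uniformly on bounded sets. Then a subsequence of $v_k$ converges, uniformly on bounded sets, to some $v\in\cA_\kappa$. This $v$ is not a limit of polynomials $\widetilde P_k$ with $P_k+K_kr_k^\kappa\widetilde P_k(\cdot/r_k)\in\cP_k$.
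\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E(s)\le Ks^\kappa$ for $r\le s\le1$. For $r\le s\le s'\le\min\{2s,1\}$, the coefficients of degree $j$ of $P_s-P_{s'}$ are at most $CKs^{\kappa-j}$. Also $\|P_1\|\le C$. Since $\kappa>m$, dyadic summation gives
$$\|P_r\|\le CK,\qquad|u-P_r|\le CK(Rr)^\kappa\ \text{ in }Q_{Rr}^+\quad(1\le R\le1/r).$$
Letting $r\to0$ gives (i).

For (ii), choose $\bar r_k$ with $E_k(\bar r_k)\ge k\bar r_k^\kappa$, and put $K_k=\sup_{\bar r_k\le r\le1}r^{-\kappa}E_k(r)$. Choose $r_k\ge\bar r_k$ with $E_k(r_k)\ge K_kr_k^\kappa/2$. Then $r_k\to0$, because $E_k\le1$, and the bounds above apply.

For (iii), note that $|v_k|\le\rho^\kappa/K_k$ on $\{x_n=0\}$. Lemma \ref{lem:lip} gives $|v_k|\le o(1)+C_Rx_n^\eps$ in $Q_R^+$. Together with (K1) this gives compactness up to the boundary, and $v\in\cA_\kappa$ by stability. Finally, $\|v_k-\widetilde P_k\|_{L^\infty(Q_1^+)}\ge1/2$ by the choice of $r_k$.
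\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:eq}, \ref{thm:class} and \ref{thm:exact}\textnormal{(i)}]
Subtract $\ell$ and divide by a multiple of $N$, rescaling the operator accordingly. We may then assume that $\ell=0$ and $N=1$. Let $\kappa=1+\alpha$ and $\cP=\R x_n$. By Lemma \ref{lem:blow}(i), it suffices to bound $r^{-\kappa}E(r)$ universally.

If this is impossible, we get a sequence as in Lemma \ref{lem:blow}(ii). In the case of Theorem \ref{thm:eq} we take it with $\delta=1/k$. By the homogeneity of $W_\kappa$, the forcing term of $v_k$ is at most $W_\kappa/K_k$. In each case we show that the limit $v$ lies in $\R x_n$, which contradicts Lemma \ref{lem:blow}(iii).

For Theorem \ref{thm:class}, we have $v_k\in S^*(W_\kappa/K_k)$. So $v\in\cA_{1+\alpha}=\R x_n$.

For Theorem \ref{thm:eq}, let $\tau_k=K_kr_k^{\alpha-1}\to\infty$. The function $v_k$ solves \eqref{eq:model} with the operator
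$$\widetilde F_k(M,x,t)=\tau_k^{-1}F_k(\tau_kM,r_kx,r_k^\sigma t).$$
This differs from $G_k(M)=\tau_k^{-1}F_{0,k}(\tau_kM)$ by at most $\|M\|/k+1/\tau_k$. So we may take $h_k=W_\kappa/K_k+x_n^\gamma/\tau_k$. Along a subsequence, $G_k\to G$ locally uniformly. Then $v_t=x_n^\gamma G(D^2v)$, and Lemma \ref{lem:liou}(i) applies.

For Theorem \ref{thm:exact}(i), the operator of $v_k$ does not depend on $x'$. By (K2), $v_k\in S^*(W_\kappa/K_k)$, and each tangential difference satisfies
$$\Delta_hv_k\in S^*\big((W_\kappa+W_\kappa(\cdot-he))/K_k\big).$$
Hence $\Delta_hv\in S^*(0)$, and Lemma \ref{lem:liou}(ii) applies.

It remains to prove the other assertions of Theorem \ref{thm:class}. The lower bounds for $\alpha_n$ are \eqref{eq:liou0}. Suppose that \eqref{eq:E} holds in $S^*(0)$ for some $\alpha$, and let $v\in\cA_{1+\alpha'}$ with $\alpha'<\alpha$. Applying \eqref{eq:E} to $v(Rx,R^\sigma t)$ gives $|v-a_Rx_n|\le CR^{\alpha'-\alpha}\rho^{1+\alpha}$ in $Q_R^+$. So $v\in\R x_n$, and therefore $\alpha\le\alpha_n$.
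\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Normalize $\|u\|_{L^\infty}+\|f\|_{L^\infty}=1$. At each $Z\in T_{1/2}$, Theorem \ref{thm:eq} gives $a(Z)$ with $|u-a(Z)x_n|\le Cr^\sigma$ in $(Z+Q_r^+)\cap Q_1^+$ for all $r$. Comparing two of these expansions shows that $a$ is $(1-\gamma)$-H\"older continuous for the distance $|x-y|+|t-s|^{1/\sigma}$.

Let $X$ have height $d$ and projection $Z$. Apply (K3), with $\beta=2(1-\gamma)/\sigma\in(1-\gamma,1)$, to
$$d^{-\sigma}(u-a(Z)x_n)\big(Z+(dx,d^\sigma t)\big)$$
near $(e_n,0)$. This gives $|Du(X)-a(Z)e_n|\le Cd^{1-\gamma}$. It also gives the desired estimate between $X$ and earlier points at distance at most $cd$. For all other pairs, both heights are bounded by a multiple of the distance, and the triangle inequality concludes the proof.
\end{proof}

\section{The Exponent in One Dimension}\label{sec:1d}
In this section $n=1$ and $s=-t$.

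\subsection{Self-similar Solutions}
The functions $\KM(-\nu,b,z)$ and $\KU(-\nu,b,z)$ solve $zw''+(b-z)w'+\nu w=0$. We use the following formulas from \cite[Sections 13.2--13.4]{DLMF}, for $0<\nu\le1$ and $z>0$:
\begin{gather*}
\KM(-\nu,b,z)=1-\nu\sum_{k\ge1}\frac{(1-\nu)_{k-1}}{(b)_k\,k!}z^k,\qquad\KU'(-\nu,b,z)=\nu\,\KU(1-\nu,b+1,z)>0,\\
z\KU'(-\nu,b,z)-\nu\KU(-\nu,b,z)=\nu(\nu+b-1)\KU(1-\nu,b,z)>0 .
\end{gather*}
Also $\KU(a,b,z)\sim z^{-a}$ as $z\to\infty$, and $\KU(-1,b,z)=z-b$. For $\nu<1$, $\KU(-\nu,b,z)\to-\infty$ as $z\to0$.

Thus each of the two functions is strictly monotone and has one simple positive zero, which depends continuously on $\nu$. At $\nu=1$ both zeros equal $b$. As $\nu\to0$ both functions tend to $1$ pointwise, so $z_\KM\to\infty$ and $z_\KU\to0$. Hence the equation in \eqref{eq:nu} has a solution, and its solutions tend to $0$ as $\Lambda/\lambda\to\infty$.

Fix one solution $\nu$, and put $\alpha=\sigma\nu$. We will show that $\alpha=\alpha_1$, which also proves the uniqueness of $\nu$. Define $\xi_0$ by $\xi_0^\sigma=\sigma^2\lambda z_\KM=\sigma^2\Lambda z_\KU$. Let $\sfa(\xi)=\lambda$ for $\xi\le\xi_0$ and $\sfa(\xi)=\Lambda$ for $\xi>\xi_0$. With $z=\xi^\sigma/(\sigma^2\sfa)$, put
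$$V(\xi)=\begin{cases}-\xi\,\KM(-\nu,b,z),&\xi\le\xi_0,\\ c\,\xi\,\KU(-\nu,b,z),&\xi>\xi_0,\end{cases}$$
where $c>0$ is chosen so that $V$ is $C^1$. Then $V$ has the sign of $\xi-\xi_0$. Kummer's equation becomes
\begin{equation}\label{eq:V}
\sigma\sfa\,\xi^\gamma V''=\xi V'-(1+\alpha)V=:Z .
\end{equation}
Writing $V=\xi w(z)$, we have $Z=\sigma\xi(zw'-\nu w)$. The formulas above show that $Z>0$ for $\xi>0$, that $Z\sim\alpha\xi$ as $\xi\to0$, and that
$$|V|+\xi|V'|+Z\le C\xi(1+\xi)^\alpha .$$

\begin{lemma}\label{lem:ss}
\begin{enumerate}
\item The function $u=s^{(1+\alpha)/\sigma}V(xs^{-1/\sigma})$ solves $u_t=x^\gamma\sfa(xs^{-1/\sigma})u_{xx}$ a.e. It belongs to $\cA_{1+\alpha}$, and $u(x,0)$ is a positive multiple of $x^{1+\alpha}$.
\item There is a positive classical solution of $\psi_s=x^\gamma\cM^+(\psi_{xx})$ in $\{x>0,\ s>0\}$ such that
$$\psi(x,r^\sigma)\ge cr^{-1-\alpha}x\ \text{ for }x\le r,\qquad\psi\le Cx^{-\alpha},\qquad\psi\le Cx\ \text{ for }s\ge\tfrac12 .$$
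\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:V}, the asymptotics of $\KU$, and (K2). For (ii), put
$$J(\xi)=\exp\Big(-\int_0^\xi\frac{y^{\sigma-1}}{\sigma\sfa(y)}\,dy\Big),\qquad\Psi=JZ>0 .$$
By \eqref{eq:V}, $\Psi'=-\alpha JV'$, and hence
$$\sigma\sfa\,\xi^\gamma\Psi''=\alpha(1+\alpha)JV=-(\xi\Psi'+\alpha\Psi).$$
So $\Psi''$ is continuous and has the sign of $V$. This means that $\sfa\Psi''=\cM^+(\Psi'')$. Therefore $\psi=s^{-\nu}\Psi(xs^{-1/\sigma})$ solves the equation. The bounds hold because $\Psi\sim\alpha\xi$ at $0$ and $\Psi$ decays faster than any power at infinity.
\end{proof}

\subsection{A Duality Estimate}
We first recall the $L^2$ theory of $y_t=A(x,t)y_{xx}$ on a rectangle, where $A$ is measurable and $0<A_0\le A\le A_1$. If $y\in W^{2,1}_2$ vanishes on the parabolic boundary, integration by parts gives
$$A_1\|y_{xx}\|_2\le\|y_t-A_1y_{xx}\|_2 .$$
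Let $H(m,x,t)$ be measurable, with $H(0,x,t)=0$ and $A_0\le\partial_mH\le A_1$. Write $y_t=H(y_{xx},x,t)$ as $y_t-A_1y_{xx}=H(y_{xx},x,t)-A_1y_{xx}$. The contraction principle then gives a unique $W^{2,1}_2$ solution for smooth boundary data, with a bound depending only on the data, the rectangle, $A_0$ and $A_1$.

The same inequality gives $A_0\|y_{xx}\|_2\le\|y_t-Ay_{xx}\|_2$. Apply this to $\zeta^2y$, where $\zeta$ is a cutoff and $y$ solves $y_t=Ay_{xx}$ in a rectangle $\mathcal R$. Using $\|\zeta y_x\|_2^2\le C\|y\|_2(\|\zeta^2y_{xx}\|_2+\|\zeta y_x\|_2)$, we obtain
\begin{equation}\label{eq:loc}
\|y_x\|_{L^2(\mathcal R')}+\|y_{xx}\|_{L^2(\mathcal R')}\le C\|y\|_{L^\infty(\mathcal R)}
\end{equation}
for each $\mathcal R'\subset\mathcal R$ at positive distance from the parabolic boundary.

\begin{lemma}\label{lem:dual}
Let $u\in C(\overline{Q_2^+})\cap S^*(0)$, with $|u|\le1$ and $u=0$ on $T_2$. If $r\le1/4$ and $\phi_0\in C_c^\infty((0,r))$ satisfies $|\phi_0|\le x/r$, then
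$$\Big|\int u(x,0)\phi_0''(x)\,dx\Big|\le Cr^\alpha .$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lip}, $|u|\le Cx$ in $Q_1^+$. Take $0<\delta<\min\operatorname{supp}\phi_0$, and let $D=(\delta,1)\times(-1,0)$. The constants $C$ below do not depend on $\delta$ or $r$.

\emph{Step 1: approximation by a linear equation.} We use the familiar device of switching between the two Pucci operators. Choose a smooth $g$ on $\overline D$ with $g(\delta,t)=0$ and $|g-u|\le C\delta$. Let $\chi(z)=\max\{-1,\min\{1,z/\delta\}\}$. For $\hat w\in C(\overline D)$, solve
$$w_t=x^\gamma\Big(\frac{\Lambda+\lambda}2w_{xx}-\frac{\Lambda-\lambda}2\chi(\hat w-u)|w_{xx}|\Big)\ \text{ in }D,\qquad w=g\ \text{ on }\partial_pD .$$
The map $\hat w\mapsto w$ is continuous and has bounded range in $W^{2,1}_2(D)$, which embeds compactly in $C(\overline D)$. By Schauder's theorem it has a fixed point $w$. Then $w_t=Aw_{xx}$ for a measurable $A$ with $\lambda x^\gamma\le A\le\Lambda x^\gamma$.

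In $\{w>u+\delta\}$ we have $w_t=x^\gamma\cM^-(w_{xx})$, and $u$ is a supersolution of this equation. By (K2) and Lemma \ref{lem:diff}, $w-u$ obeys the maximum principle in this set. The symmetric argument with $\cM^+$ applies in $\{w<u-\delta\}$. Hence $|w-u|\le C\delta$, and $|w|\le Cx$ in $D$.

\emph{Step 2: a weighted bound for $w_{xx}$.} Reflect $w$ oddly and $A$ evenly across $x=\delta$. For $\delta\le d\le1/2$, we have $|w|\le Cd$, and $A$ is comparable to $d^\gamma$, on $(d/2,2d)\times(-1,0)$. Apply \eqref{eq:loc} on rectangles with sides comparable to $d$ and $d^\sigma$. It shows that the average of $|w_{xx}|$ over $(d,3d/2)\times(-3/4,0)$ is at most $C/d$. Summing over a geometric sequence of values of $d$, we get
\begin{equation}\label{eq:wxx}
\int_{-3/4}^0\int_\delta^{3/4}x|w_{xx}|\,dx\,dt\le C .
\end{equation}

\emph{Step 3: the backward problem.} Let $\phi\in W^{2,1}_2(D)$ solve
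$$\phi_t+A\phi_{xx}=0,\qquad\phi(\cdot,0)=\phi_0,\qquad\phi(\delta,\cdot)=\phi(1,\cdot)=0 .$$
The function $\bar\psi(x,t)=\psi(x,r^\sigma-t)$ satisfies $\bar\psi_t+A\bar\psi_{xx}\le0$, and $|\phi_0|\le Cr^\alpha\bar\psi(\cdot,0)$. By (K2), $|\phi|\le Cr^\alpha\bar\psi$ in $D$. Therefore
\begin{equation}\label{eq:phi}
|\phi|\le Cr^\alpha x\quad\text{where }t\le-\tfrac12\text{ or }x\ge\tfrac14 .
\end{equation}
For $x>1/4$, extend $\phi$ by zero to $t>0$. Then \eqref{eq:loc}, with time reversed, gives $\|\phi_x\|_{L^2(\mathcal R_0)}\le Cr^\alpha$, where $\mathcal R_0=(\frac12,\frac34)\times(-\frac34,0)$. Also $\|w_{xx}\|_{L^2(\mathcal R_0)}\le C$.

Let $\zeta=\zeta_1(x)\zeta_2(t)$ be a cutoff that equals $1$ for $x\le1/2$, $t\ge-1/2$, and vanishes for $x\ge3/4$ or $t\le-3/4$. Put $\eta=\zeta\phi$. Both $w$ and $\eta$ vanish at $x=\delta$, so
$$-\frac d{dt}\int w_x\eta_x\,dx=\int(w_t\eta_{xx}+w_{xx}\eta_t)\,dx=\int w_{xx}(A\eta_{xx}+\eta_t)\,dx .$$
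Integrating in time, we obtain
$$\int w(x,0)\phi_0''\,dx=\iint_Dw_{xx}\big(\zeta_t\phi+A\zeta_{xx}\phi+2A\zeta_x\phi_x\big)\,dx\,dt .$$
The first term is $O(r^\alpha)$ by \eqref{eq:wxx} and \eqref{eq:phi}. The other two are supported in $\overline{\mathcal R_0}$, and are $O(r^\alpha)$ by the Cauchy--Schwarz inequality. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:exact}]
Lemma \ref{lem:ss}(i) gives $\alpha_1\le\alpha$. Conversely, let $v\in\cA_{1+\alpha'}$ with $\alpha'<\alpha$. Let $t_0\le0$, and let $\phi\in C_c^\infty((0,L))$ satisfy $|\phi|\le x/L$. Apply Lemma \ref{lem:dual} to a fixed multiple of $R^{-1-\alpha'}v(Rx,t_0+R^\sigma t)$, with $\phi_0=\phi(R\,\cdot)$ and $r=L/R$. This gives
$$\Big|\int v(x,t_0)\phi''\,dx\Big|\le CR^{\alpha'}(L/R)^\alpha\to0\quad\text{as }R\to\infty .$$
Hence $v=c(t)x$. Testing the inequalities that define $S^*(0)$ with functions $\vartheta(t)x$ shows that $c$ is constant. Thus $\alpha_1=\alpha$.

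For (ii), normalize the function $u$ of Lemma \ref{lem:ss}(i), and regard it as a function of $(x_n,t)$. Put $\omega=x_n^\sigma+s$ and $\tilde u=\sigma^{-1}u\log\omega$. We have $|u|\le Cx_n\omega^\nu$ and $|u_n|\le C\omega^\nu$. Moreover,
$$|\partial_t\log\omega|+x_n^\gamma|\partial_{nn}\log\omega|\le C/\omega,\qquad x_n^\gamma\partial_n\log\omega=\sigma x_n/\omega .$$
The product rule gives $|\tilde u_t-x_n^\gamma\sfa\Delta\tilde u|\le Cx_n\omega^{\nu-1}\le Cx_n\rho^{\alpha_1-\sigma}$ when $n=1$.

When $n\ge2$ and $\nu<1$, the last bound is to be read with $\rho$ computed from $(x_n,t)$ alone. To obtain it with the full $\rho$, and hence $|f|\le CW_{1+\alpha_1}$, we argue as follows. If $\nu=1$ there is nothing to prove. If $\nu<1$, replace $\log\omega$ by $\log\omega_*$, where $\omega_*=\omega+|x'|^{\sigma}\chi_*$ is smoothed in the following way. Choose an even integer $p>\max\{2,\sigma\}$, and set
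$$\omega_*=\big(\omega^{p/\sigma}+|x'|^p\big)^{\sigma/p}.$$
Then $\omega_*$ is comparable to $\rho^\sigma$, and it equals $\omega$ on $x'=0$. Since $p>\sigma$,
$$|\partial_t\log\omega_*|+x_n^\gamma|\partial_{nn}\log\omega_*|\le C\omega^{p/\sigma-1}\rho^{-p},\qquad x_n^\gamma|\partial_n\log\omega_*|\le Cx_n\omega^{p/\sigma-1}\rho^{-p},$$
and $|D^2_{x'}\log\omega_*|\le C\rho^{-2}$. So the corresponding $\tilde u$ has forcing term bounded by
$$Cx_n\rho^{\alpha_1-\sigma}+Cx_n^{1+\gamma}\rho^{\alpha_1-2}\le CW_{1+\alpha_1},$$
by \eqref{eq:W}, and $\tilde u(0',x_n,0)=x_n^{1+\alpha_1}\log x_n$.
\end{proof}

\begin{remark}\label{rmk:ii}
The proof fixes the meaning of the second line of Theorem \ref{thm:exact}(ii) when $n\ge2$. As written there, it concerns the function of $(x_n,t)$, with $\rho$ evaluated at $x'=0$. The variant built from $\omega_*$ satisfies $|f|\le CW_{1+\alpha_1}$ in all of $Q_1^+$ and has the same trace on $\{x'=0,\ t=0\}$. So \eqref{eq:E} fails at $\alpha=\alpha_1$ in every dimension.
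\end{remark}

\section{Boundary H\"older Hessian Estimates}\label{sec:c2}

\subsection{General Data}

\begin{proof}[Proof of Theorem \ref{thm:c2}]
By ellipticity there is $|c|\le CN$ such that $\bar q=q+cx_n^2$ satisfies $F_0(D^2\bar q)=0$. Subtract $\bar q$ from $u$, divide by $C(1+B)N$, and change the operator accordingly. We may then assume that $q=0$, $F_0(0)=0$ and $N=1$. In case (b), the new $F_0$ is a fixed $C^1$ operator translated by a bounded matrix. Let
$$\cP=\{P=x_nL(x):\ L\text{ affine},\ F_0(D^2P)=0\}.$$
We bound $r^{-2-\beta}E(r)$ first for $\beta=\beta_0:=\frac12\min\{\alpha,\alpha_e\}$, and then for $\beta=\alpha$. The theorem then follows from Lemma \ref{lem:blow}(i).

Suppose that the bound fails. Apply Lemma \ref{lem:blow}(ii) with $\kappa=2+\beta$, and put $\tau_k=K_kr_k^\beta$. Then $v_k$ solves \eqref{eq:model} with forcing term at most $W_\kappa/K_k$ and with the operator
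$$\widetilde F_k(M,x,t)=\tau_k^{-1}F_k(D^2P_k+\tau_kM,r_kx,r_k^\sigma t).$$
The operators $G_k(M)=\tau_k^{-1}F_{0,k}(D^2P_k+\tau_kM)$ are uniformly elliptic and vanish at $0$. Along a subsequence they converge to some $G$. Moreover,
\begin{equation}\label{eq:FG}
|\widetilde F_k(M,x,t)-G_k(M)|\le C\rho^\alpha\Big(r_k^\alpha\|M\|+r_k^{\alpha-\beta}\,\frac{1+\|P_k\|}{K_k}\Big).
\end{equation}

For $\beta=\beta_0$, the right-hand side of \eqref{eq:FG} tends to zero, because $\|P_k\|\le CK_k$ and $\beta_0<\alpha$. For $\beta=\alpha$, the bound already proved for $\beta_0$ and Lemma \ref{lem:blow}(i) give
$$\|P_k\|\le C,\qquad\tau_k\le2r_k^{-2}E_k(r_k)\le Cr_k^{\beta_0}\to0 .$$
So the right-hand side of \eqref{eq:FG} again tends to zero. In case (b), these two facts also show that $G$ is linear.

In both stages, Lemma \ref{lem:blow}(iii) gives a limit $v\in\cA_{2+\beta}$ with $v_t=x_n^\gamma G(D^2v)$. By Lemma \ref{lem:liou}(iii), $v=x_nL(x)$ with $L$ affine and $G(D^2v)=0$. Since $G_k(D^2v)\to0$, ellipticity gives $c_k\to0$ such that $\widetilde P_k=v+c_kx_n^2$ satisfies $G_k(D^2\widetilde P_k)=0$. This means that $P_k+K_kr_k^\kappa\widetilde P_k(\cdot/r_k)\in\cP_k$, which contradicts Lemma \ref{lem:blow}(iii).
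\end{proof}

\subsection{The Endpoint}

\begin{proof}[Proof of Theorem \ref{thm:end}]
(i) By Lemmas \ref{lem:diff}, \ref{lem:der} and \ref{lem:lip}, $u_t$ is continuous, lies in $S^*(0)$, and satisfies $|u_t|\le Cx_n$ in $Q_{1/4}^+$. Hence $w=u(\cdot,0)$ satisfies
$$|u-w|\le C|t|x_n\le C\rho^{3-\gamma}\quad\text{in }Q_{1/4}^+ .$$
We claim that, in the viscosity sense,
$$F(D^2w)=h:=x_n^{-\gamma}u_t(x,0)\quad\text{in }B_{1/4}^+ .$$
Indeed, let $\varphi(x)$ touch $u(\cdot,t_1)$ strictly from above, where $t_1<0$. At nearby maxima of $u-\varphi-(t-t_1)^2/\eta$, the time derivative of the test function equals $u_t$. So $u_t\le x_n^\gamma F(D^2\varphi)$ there. Let $\eta\to0$, argue symmetrically from below, and then let $t_1\to0$.

Now regard $w$, after a fixed rescaling, as a stationary solution of \eqref{eq:model} with $0$ in place of $\gamma$. By \eqref{eq:W}, the bound $|h|\le Cx_n^{1-\gamma}$ implies $|h|\le CW_{3-\gamma}$ for that equation. There are three cases.
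\begin{itemize}
\item If $\gamma<1$, apply Theorem \ref{thm:c2} with $\alpha=1-\gamma<1$.
\item If $\gamma>1$, apply Theorem \ref{thm:eq} with $\alpha=2-\gamma<1$.
\item If $\gamma=1$, Lemma \ref{lem:kry} applied to $u_t$ gives $|h-c|\le C|x|^{\alpha_0}$ for a bounded constant $c$. Apply Theorem \ref{thm:c2}(a) to $F-c$, with a small $\alpha$.
\end{itemize}
In each case $|w-P|\le C|x|^{3-\gamma}$ and $\|P\|\le C$. This proves the estimate in $Q_{1/4}^+$. In the rest of $Q_1^+$ it follows from the boundedness of $u$ and $P$.

(ii) Let $e_\pm=(e_n\pm e_1)/\sqrt2$, $p=x\cdot e_+$ and $q=x\cdot e_-$. Define
$$F(M)=\lambda\operatorname{tr}M+(\Lambda-\lambda)\min\{Me_+\cdot e_+,\ Me_-\cdot e_-\}.$$
Put $K=\Lambda/\lambda$ and $\omega=\arctan\sqrt K$, so that $2(d-1)\omega=\pi$. Let $z=p+i\sqrt Kq=|z|e^{i\vartheta}$. The quadrant $\{x_1\ge0,\ x_n\ge0\}$ is the sector $|\vartheta|\le\omega$. Its side $\vartheta=-\omega$ lies in $\{x_n=0\}$, and its side $\vartheta=\omega$ lies in $\{x_1=0\}$. In this quadrant, define
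$$u=-\operatorname{Im}(e^{id\omega}z^d)=-|z|^d\sin\big(d(\vartheta+\omega)\big).$$
Then $u=0$ on $\{x_n=0\}$, and $u_{qq}=-Ku_{pp}$. Furthermore,
$$u_{pp}=-d(d-1)|z|^{d-2}\sin\big(d\omega+(d-2)\vartheta\big)\le0,$$
because the argument of the sine lies in $[2\omega,\pi]$. Hence $u_{pp}\le0\le u_{qq}$, and $F(D^2u)=\Lambda u_{pp}+\lambda u_{qq}=0$.

On $\vartheta=\omega$,
$$u_p-u_q=-d\sqrt{1+K}\,|z|^{d-1}\sin\big(2(d-1)\omega\big)=0 .$$
So $\partial_1u=0$ on $\{x_1=0\}$, and the even extension of $u$ in $x_1$ is $C^2$. The reflection exchanges $e_+$ and $e_-$, and therefore preserves $F$. The extension is the required solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABV} K. Adimurthi, A. Banerjee and R. B. Verma, \emph{Twice differentiability of solutions to fully nonlinear parabolic equations near the boundary}, arXiv:1909.09627.
\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, \emph{Long-time asymptotics for fully nonlinear homogeneous parabolic equations}, Calc. Var. Partial Differential Equations 38 (2010).
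\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, \emph{Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, arXiv:1604.04499.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, \emph{$L^p$-theory for fully nonlinear uniformly parabolic equations}, Comm. Partial Differential Equations 25 (2000).
\bibitem{DPT} H. Dong, T. Phan and H. V. Tran, \emph{Nondivergence form degenerate linear parabolic equations on the upper half space}, arXiv:2306.11567.
\bibitem{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.
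\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, \emph{Optimal regularity and fine asymptotics for the porous medium equation in bounded domains}, arXiv:2211.06124.
\bibitem{JTXZ} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Optimal regularity and fine asymptotics for very fast diffusion equations in bounded domains}, arXiv:2608.28984.
\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, \emph{On the Barenblatt equation of elasto-plastic filtration}, Indiana Univ. Math. J. 40 (1991).
\bibitem{KLY} T. Kim, K.-A. Lee and H. Yun, \emph{Generalized Schauder theory and its application to degenerate/singular parabolic equations}, arXiv:2304.08734.
\bibitem{Kry} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983).
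\bibitem{LY} K.-A. Lee and H. Yun, \emph{Boundary regularity for viscosity solutions of fully nonlinear degenerate/singular parabolic equations}, arXiv:2305.14615.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.
\bibitem{RS} X. Ros-Oton and J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016).
\bibitem{SS} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, arXiv:1306.6672.
\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985).
\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{Wb} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations II}, Comm. Pure Appl. Math. 45 (1992).
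\bibitem{Yun} H. Yun, \emph{Optimal regularity for degenerate parabolic equations on a flat boundary}, arXiv:2504.04824.
\end{thebibliography}

\end{document}
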